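\documentclass{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}
\setlist[enumerate,1]{label={\rm(\roman*)},leftmargin=26pt}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\tvp}{\tilde\varphi}
\newcommand{\tJ}{\tilde J}
\newcommand{\ost}{\overline{\mathrm{Tw}}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Out}{Out}

\begin{document}

\title[Stable twists and Hopf algebras of dimension 24]{On stable twists of Radford algebras and Hopf algebras of dimension 24}
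\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Ng and Wang. The first determines the tensor autoequivalences of the module category of the Radford algebra $A_1(md,\xi)$: up to isomorphism there is one nontrivial autoequivalence if $\gcd(m,d)=1$, and none otherwise. Our proof classifies all $2$-cocycles of this algebra through their Galois objects, and it verifies the nontrivial one by a single recursion.

The second theorem states that exactly two Hopf algebras $H$ of dimension $24$ are such that $H$ and $H^*$ both fail the Chevalley property. We deduce it from the first theorem and the classification in dimension at most $12$ by counting dimensions of projective comodules.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The symmetries of the tensor category of modules over a finite-dimensional Hopf algebra $A$ can be written down inside $A$. Every tensor autoequivalence comes from a pair $(\vp,J)$, where $J$ is a $2$-cocycle and $\vp$ is an isomorphism from $A$ to its Drinfeld twist $A_J$ \cite{Sch96,NS}. Such pairs are the twisted automorphisms of Davydov \cite{Da}, called \emph{stable twists} by Ng and Wang \cite{NW}. Their equivalence classes form a group $\ost(A)$, which is opposite to the group of isomorphism classes of tensor autoequivalences.

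For the Taft algebras this group is known from the work of Masuoka \cite{Ma} and Schauenburg \cite{Sch00}. The central computation of \cite{NW} treats Radford's algebras $A_1(md,\xi)$ \cite{Ra75}, which are extensions of Taft algebras by a central cyclic group of order $d>1$. The result is
\[
\ost(A_1(md,\xi))\cong\begin{cases}\Z/2\Z&\text{if }\gcd(m,d)=1,\\ 1&\text{otherwise,}\end{cases}
\]
with an explicit generator $(\tvp,\tJ)$. This generator defines a Hopf algebra $\N(md,\xi)$ of dimension $2m^2d$. Ng and Wang then show that $\N(6,-1)$ and its dual are the only Hopf algebras $H$ of dimension $24$ for which the coradicals of $H$ and $H^*$ both fail to be Hopf subalgebras. That was the case left open by Beattie and Garc\'ia \cite{BG} and by Beattie, Garc\'ia, Ng and Roat \cite{BGN}.

We reprove both results (Theorems~\ref{t:twists} and~\ref{t:24}). The statements, and the formulas for $\tvp$, $\tJ$ and $\N(md,\xi)$, are due to Ng and Wang, but our proofs use no result of \cite{NW}. They differ from the original ones in three places.

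First, in \cite[\S4.4]{NW} the cocycle $J$ is expanded in monomials, brought to a normal form in several stages, and found by solving for its coefficients. We look instead at the Galois object of $J$, which contains an element $y$ with $y^m$ a scalar. If this scalar is zero, the Galois object has a character and $J$ is trivial. Otherwise it has a central generator, and that generator determines the whole structure. This classifies \emph{all} $2$-cocycles (Proposition~\ref{p:unique}), and no coefficient is ever computed.

Second, we write $\tJ$ as the first member of a family $J_k$ that obeys a one-step recursion (Lemma~\ref{l:recursion}). The cocycle and intertwining identities follow at once, without $q$-binomial summations.

Third, in dimension $24$ one inequality essentially separates the one-dimensional comodules from all other simple comodules (Lemma~\ref{l:block}). The rest is the study of one coideal subalgebra of dimension $3$. This replaces the use in \cite[\S6]{NW} of Nichols algebras over dihedral groups, Radford biproducts, Natale's theorem on Hopf algebras generated by a $4$-dimensional coalgebra, and the results of \cite{BG,BGN} on grouplike and skew-primitive elements.

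Several ingredients have precedents. The elements $\chi,y$ of \S\ref{ss:cocycles} are the usual generators of a Galois object over a Taft algebra \cite{Ma,Sch00}; compare \cite[Theorem 4.10]{EO}. The closest earlier result to Proposition~\ref{p:unique} is Mombelli's classification of exact module categories over the Radford algebra with $d=m$ \cite{Mo}, obtained by lifting graded comodule algebras. Inner skew derivations are used for actions of these Hopf algebras by Etingof and Negron \cite{EN}. The coefficients of $\tJ$ are of the kind found in the cyclic quantum dilogarithm \cite{Ka}. Dimension counts like ours go back to \cite{AN,Ng,CN,BG}, and the asymmetry of a bilinear form is the invariant studied in \cite{Bi}. For a case of the first assertion of Lemma~\ref{l:index2}, see \cite{ES}. From \cite{NW} we keep the plan of reducing dimension $24$ to an extension of index two, and of comparing an $8$-dimensional subalgebra with an $8$-dimensional quotient.

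Section~\ref{s:general} contains two general lemmas. Section~\ref{s:radford} computes the stable twists of $A_1(md,\xi)$ and constructs $\N(md,\xi)$. Section~\ref{s:24} treats dimension $24$. The quasi-Hopf and braided results of \cite{NW} are not discussed.

\medskip
\noindent\textit{Conventions.} The base field $\kk$ is algebraically closed of characteristic zero. Hopf algebras and comodules are finite-dimensional. A Hopf algebra $H$ has the \emph{Chevalley property} if its coradical is a Hopf subalgebra, that is, if tensor products of simple comodules are semisimple. Thus $H^*$ has this property exactly when $\rad H$ is a Hopf ideal. We use the Nichols--Zoeller theorem \cite{NZ} in the following form: if $K\subseteq H$ is a Hopf subalgebra, then every subcoalgebra of $H$ stable under left (or right) multiplication by $K$ is a free $K$-module. In particular $\dim K$ divides $\dim H$.

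\section{Stable twists of Hopf algebras}\label{s:general}

Let $A$ be a Hopf algebra. A \emph{$2$-cocycle} of $A$ is a unit $J\in A\ot A$ with $(\ve\ot\id)(J)=(\id\ot\ve)(J)=1$ and
\[
(J\ot1)(\Delta\ot\id)(J)=(1\ot J)(\id\ot\Delta)(J).
\]
For a unit $v\in A$ with $\ve(v)=1$, put $I_v(a)=vav^{-1}$ and $J_v=(v\ot v)J\Delta(v)^{-1}$. The cocycles $J$ and $J_v$ are \emph{equivalent}, and those equivalent to $1\ot1$ are \emph{trivial}. A \emph{stable twist} is a pair $(\vp,J)$, where $J$ is a $2$-cocycle and $\vp$ is an algebra automorphism such that $\ve\vp=\ve$ and
\begin{equation}\label{e:stable}
J\Delta(\vp(a))=(\vp\ot\vp)(\Delta(a))\,J\qquad(a\in A).
\end{equation}
It is \emph{equivalent} to $(I_v\vp,J_v)$. We abbreviate $\vp\ot\vp$ to $\vp$. The group $\ost(A)$ consists of the equivalence classes, with product $(\vp,J)(\vp',J')=(\vp\vp',\vp(J')J)$. The map $(\vp,J)\mapsto\vp$ induces a homomorphism $\ost(A)\to\Out(A)$ to the group of outer algebra automorphisms. Its image is written $\Out_{\rm Tw}(A)$. Its kernel, the group of classes of pairs $(\id,J)$, is the lazy cohomology $H^2_\ell(A^*)$ of \cite{BC}.

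\subsection{The Galois object of a $2$-cocycle}
For a $2$-cocycle $J$, let $B_J$ be the space $A^*$ with the product and $A$-action
\[
(bb')(a)=(b\ot b')(J\Delta(a)),\qquad (a\cdot b)(a')=b(a'a).
\]
The cocycle identity makes $B_J$ associative with unit $\ve$. It is an $A$-module algebra, and its invariants are the scalars. The following facts are standard, and we include their proofs.

\begin{lem}\label{l:galois}
Let $J,J'$ be $2$-cocycles of $A$, and let $B=B_J$.
\begin{enumerate}
\item If $0\ne a\in A$, then $a\cdot B$ generates $B$ as a left ideal.
\item If $B_J\cong B_{J'}$ as $A$-module algebras, then $J$ and $J'$ are equivalent.
\item If there is an algebra map $B\to\kk$, then $J$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Suppose all products $b(a\cdot b')$ vanish on $a'\in A$. Then $J\Delta(a')(1\ot a)=0$. Since $J$ is invertible and $a'\ot a\mapsto\Delta(a')(1\ot a)$ is bijective, $a'=0$.

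(ii) A module isomorphism $B_J\to B_{J'}$ is the transpose of left multiplication by a unit $v\in A$. It is an algebra map exactly when $\ve(v)=1$ and $J\Delta(v)=(v\ot v)J'$.

(iii) Such a map is an element $v\in A$ with $\ve(v)=1$ and $J\Delta(v)=v\ot v$. Let $k=\dim vA>0$. Left multiplication by $v\ot v$ on $A\ot A$ has rank $k^2$. Left multiplication by $\Delta(v)$ has rank $k\dim A$, because $A\ot A$ is a free $A$-module of rank $\dim A$ through $\Delta$. Hence $k=\dim A$, so $v$ is a unit and $J=(1\ot1)_v$.
\end{proof}

\subsection{Extensions of index two}

\begin{lem}\label{l:index2}
Let $H$ be a Hopf algebra, and suppose $H=K\oplus D$ with $K$ a Hopf subalgebra and $D$ a subcoalgebra. Then $KD=DK=D$. If moreover $\dim D=\dim K$, then:
\begin{enumerate}
\item $D=uK=Ku$ for a unit $u$ with $\ve(u)=1$ and $u^2\in K$;
\item the formulas $au=u\vp(a)$ and $\Delta(u)=(u\ot u)J$ define a stable twist $(\vp,J)$ of $K$, and changing $u$ to $uv^{-1}$ changes it to $(I_v\vp,J_v)$;
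\item $\rad H=(\rad K)H$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $H$-comodule is the direct sum of a $K$-comodule and a $D$-comodule. If $U,V$ are $K$-comodules and $W$ is a $D$-comodule, then adjunction gives $\Hom(U,V\ot W)=0=\Hom(U,W\ot V)$. So $V\ot W$ and $W\ot V$ are $D$-comodules, and $KD=DK=D$. Also $S(D)=D$, since $D$ is the largest subcoalgebra that meets $K$ trivially.

(i) By the Nichols--Zoeller theorem, $D$ is free of rank one over $K$ on each side. Hence a generic $u\in D$ satisfies $uK=Ku=D$ and $\ve(u)\ne0$; scale it so that $\ve(u)=1$. Then $1=S(u_1)u_2\in DD=u^2K$, so $u^2$ is a unit of $K$.

(ii) The element $J=(u\ot u)^{-1}\Delta(u)$ is a unit of $K\ot K$. The coalgebra axioms applied to $u$ show that it is a $2$-cocycle. Applying $\Delta$ to $au=u\vp(a)$ gives \eqref{e:stable}. The last claim is immediate.

(iii) Since $u$ normalizes $K$, the space $(\rad K)H$ is a nilpotent ideal. The quotient by it is a crossed product of $K/\rad K$ with a group of order two, and is semisimple by Maschke's theorem.
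\end{proof}

\section{The group of stable twists of $A_1(md,\xi)$}\label{s:radford}

\subsection{Summary of main results}\label{ss:summary}
Fix integers $m,d\ge2$ and a primitive $m$-th root of unity $\xi$. Throughout this section $A=A_1(md,\xi)$ is the Hopf algebra with generators $g,x$ and
\begin{gather*}
g^{md}=1,\qquad gx=\xi xg,\qquad x^m=1-g^m,\\
\Delta(g)=g\ot g,\qquad \Delta(x)=x\ot g+1\ot x.
\end{gather*}
It is pointed, with basis $x^ig^j$ for $0\le i<m$ and $0\le j<md$. We will use the fact that $(Y+Z)^m=Y^m+Z^m$ whenever $YZ=\xi ZY$.

Suppose $\gcd(m,d)=1$. Write $g=hc$, where $h$ and $c$ are the powers of $g$ of orders $m$ and $d$ with this product. Then $c$ is central, $hx=\xi xh$ and $x^m=1-c^m$. The elements $c-\xi^j$ are invertible for $1\le j<m$, and so is
\[
f(c)=\frac1m\prod_{j=1}^{m-1}(c-\xi^j)=\frac{1+c+\dots+c^{m-1}}m.
\]
Choose $\eta\in\kk$ with $\eta^m=-1$, and put
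\begin{gather}
\tvp(h)=h,\qquad\tvp(c)=c^{-1},\qquad\tvp(x)=\eta\,xc^{-1},\label{e:phi}\\
\tJ=1\ot1-\sum_{i=1}^{m-1}\frac{x^i}{\prod_{j=1}^{i}(c-\xi^j)}\ot\frac{x^{m-i}h^i}{\prod_{j=1}^{m-i}(c-\xi^j)}.\label{e:J}
\end{gather}
This is the pair of \cite[Theorem 4.5]{NW}, where $c$ and $1/(mf(c))$ are written $g^r$ and $y$.

\begin{thm}\label{t:twists}
Let $A=A_1(md,\xi)$ with $m,d\ge2$.
\begin{enumerate}
\item If $\gcd(m,d)>1$, then every $2$-cocycle of $A$ is trivial, and $\ost(A)=1$.
\item If $\gcd(m,d)=1$, then $(\tvp,\tJ)$ is a stable twist. Every stable twist is equivalent to exactly one of $(\id,1\ot1)$ and $(\tvp,\tJ)$, and every $2$-cocycle is equivalent to exactly one of $1\ot1$ and $\tJ$. In particular $\ost(A)\cong\Z/2\Z$.
\end{enumerate}
In both cases $H^2_\ell(A^*)=1$ and $\ost(A)\cong\Out_{\rm Tw}(A)$.
\end{thm}

\begin{deff}[{\cite[Definition 4.7]{NW}}]\label{d:N}
Let $\gcd(m,d)=1$. Choose an integer $s$ with $\xi^{-s}=\eta^2$ and $2s\equiv1-m\pmod d$, and put $z=g^sf(c)$. Let $\N(md,\xi)=A\oplus uA$, with
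\[
au=u\tvp(a)\quad(a\in A),\qquad u^2=z,\qquad\Delta(u)=(u\ot u)\tJ,\qquad\ve(u)=1.
\]
\end{deff}

\begin{thm}\label{t:N}
Let $\gcd(m,d)=1$.
\begin{enumerate}
\item $\N(md,\xi)$ is a Hopf algebra of dimension $2m^2d$. Its coradical has dimension $m^2d+md$, and the coradical of its dual has dimension $2(m^2d-m^2+m)$. Neither of the two has the Chevalley property.
\item Let $d$ be odd. Suppose a Hopf algebra $H$ of dimension $2m^2d$ is the direct sum of the Hopf subalgebra $A$ and a subcoalgebra. Then $H$ is pointed or $H\cong\N(md,\xi)$.
\end{enumerate}
\end{thm}

\subsection{The $2$-cocycles of $A$}\label{ss:cocycles}

\begin{prop}\label{p:unique}
Let $J$ be a nontrivial $2$-cocycle of $A$. Then $\gcd(m,d)=1$, the algebra $B_J$ is semisimple, and every nontrivial $2$-cocycle of $A$ is equivalent to $J$.
\end{prop}

\begin{proof}
Put $B=B_J$. The element $g$ acts on $B$ as an automorphism, and
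\begin{equation}\label{e:leibniz}
x\cdot(bb')=(x\cdot b)(g\cdot b')+b\,(x\cdot b').
\end{equation}
For each $md$-th root of unity $\theta$, the $\theta$-eigenspace $B_\theta$ of $g$ has dimension $m$. Hence each eigenspace of $g^m$ has dimension $m^2$. Let $C$ be the subalgebra fixed by $g^m$.

\smallskip
\noindent\textit{Step 1: generators of $C$.}
Let $\chi\in A^*$ be the character with $\chi(g)=\xi$ and $\chi(x)=0$. Define $y\in A^*$ on the basis by $y(x^ig^j)=\delta_{i,1}\xi^{-j}$. Then
\[
g\cdot\chi=\xi\chi,\qquad x\cdot\chi=0,\qquad g\cdot y=\xi^{-1}y,\qquad x\cdot y=1.
\]
The product in $B$ of two characters $\alpha,\beta$ of $A$ is their convolution multiplied by $(\alpha\ot\beta)(J)\ne0$. So we may rescale $\chi$ to get $\chi^m=1$ in $B$. By \eqref{e:leibniz}, the element $y\chi-\xi\chi y$ is invariant, hence a scalar. After adding a multiple of $\chi^{-1}$ to $y$, we have
\[
y\chi=\xi\chi y.
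\]
Again by \eqref{e:leibniz}, $x\cdot y^i=(1+\xi^{-1}+\dots+\xi^{1-i})y^{i-1}$. Thus $y^i\ne0$ for $i<m$, and $y^m$ is a scalar $t$.

The elements $y^i\chi^j$, for $0\le i,j<m$, are common eigenvectors of $g$ and of conjugation by $\chi$, with distinct pairs of eigenvalues. They therefore form a basis of $C$. In particular $B_1=\kk[y\chi]$.

\smallskip
\noindent\textit{Step 2: $t\ne0$.}
Suppose $t=0$. Then $B_1$ is local, with nilpotent maximal ideal $\mathfrak m=(y\chi)$. Let $\theta$ have order $md$. By Lemma~\ref{l:galois}(i) we have $BB_\theta=B$, so $1\in B_{\theta^{-1}}B_\theta$. As $B_1$ is local, $B_\theta$ contains a unit $b$. Then $B=\bigoplus_jB_1b^j$, and $b$ normalizes $B_1$ and $\mathfrak m$. Hence $\mathfrak mB$ is a proper ideal, and $B/\mathfrak mB$ is generated by $b$. This quotient is commutative, so $B$ has a character. This contradicts Lemma~\ref{l:galois}(iii).

\smallskip
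\noindent\textit{Step 3: a central generator.}
As $t\ne0$, the algebra $C$ is isomorphic to $M_m(\kk)$. Fix a primitive $d$-th root of unity $\omega$, independently of $J$. The $\omega$-eigenspace of $g^m$ is a $C$-bimodule of dimension $m^2$. So it equals $C\tau$, where $\tau$ spans the line of its elements that commute with $C$. By Lemma~\ref{l:galois}(i), $\tau$ is a unit. Hence $B=\bigoplus_{j=0}^{d-1}C\tau^j$ and $\tau$ is central. Since $\tau^d$ is central in $C$, we may assume $\tau^d=1$. Thus $B\cong M_m(\kk)^d$.

The line $\kk\tau$ is stable under $g$, say $g\cdot\tau=\mu\tau$. Then $\mu^d=1$ and $\mu^m=\omega$. This forces $\gcd(m,d)=1$, and it determines $\mu$. Note that $\mu\ne1$.

\smallskip
\noindent\textit{Step 4: the action of $x$.}
Put $w=(1-\mu)^{-1}\tau^{-1}(x\cdot\tau)$. Then $g\cdot w=\xi w$, so $w\in C$. Applying \eqref{e:leibniz} to both sides of $\tau b=b\tau$ gives
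\begin{equation}\label{e:inner}
x\cdot b=bw-w\,(g\cdot b)\qquad(b\in B).
\end{equation}
For $b=\chi$ this says $\chi w=\xi w\chi$. The operators $\rho(b)=bw$ and $\lambda(b)=-w(g\cdot b)$ satisfy $\lambda\rho=\xi\rho\lambda$. Since $(-1)^m\xi^{m(m-1)/2}=-1$, it follows that
\[
x^m\cdot b=\rho^m(b)+\lambda^m(b)=bw^m-w^m(g^m\cdot b).
\]
Taking $b=\tau$ and using $x^m=1-g^m$, we obtain $w^m=1$. So $\chi$ and $w$ generate the matrix algebra $C$.

By dimension, $B$ is the algebra with generators $\chi,w,\tau$ and relations
\[
\chi^m=w^m=\tau^d=1,\qquad\chi w=\xi w\chi,\qquad\tau\text{ central}.
\]
The element $g$ multiplies these generators by $\xi,\xi,\mu$, and $x$ acts by \eqref{e:inner}. This description does not involve $J$, so Lemma~\ref{l:galois}(ii) finishes the proof.
\end{proof}

\subsection{The nontrivial stable twist}
Assume $\gcd(m,d)=1$. It is convenient to treat $c$ as an indeterminate. Let $\Lambda=\kk[c^{\pm1},f(c)^{-1}]$, and let $\hat A$ be the $\Lambda$-algebra generated by $h,x$ with
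\[
h^m=1,\qquad hx=\xi xh,\qquad x^m=1-c^m.
\]
It is free over $\Lambda$, and $A=\hat A/(c^d-1)$. The formulas \eqref{e:phi} define an automorphism $\tvp$ of $\hat A$ and of $A$. Put
\[
x_i=\frac{x^i}{\prod_{j=1}^i\eta(c-\xi^j)}\qquad(0\le i<m),
\]
and read the index modulo $m$. Then
\begin{equation}\label{e:xi}
x\,x_{i-1}=\eta(c-\xi^i)\,x_i,\qquad hx_i=\xi^ix_ih\qquad(i\in\Z/m\Z).
\end{equation}
For $i=0$, the first identity is the relation $x^m=1-c^m$. In $\hat A\ot\hat A$, write $c_1=c\ot1$ and $c_2=1\ot c$, and put
\[
X=x\ot hc+1\ot x,\qquad X'=x\ot h+c\ot x,\qquad J_k=\sum_{i+j=k}x_i\ot x_jh^i,
\]
where $i,j,k\in\Z/m\Z$. The images of $X$ and $J_0$ in $A\ot A$ are $\Delta(x)$ and $\tJ$. From \eqref{e:phi},
\begin{equation}\label{e:swap}
\tvp(X)=\eta(c_1c_2)^{-1}X',\qquad\tvp(X')=\eta(c_1c_2)^{-1}X.
\end{equation}

\begin{lem}\label{l:recursion}
In $\hat A\ot\hat A$ we have
\begin{gather}
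J_{k-1}X=\eta(c_1c_2-\xi^k)\,J_k=X'J_{k-1},\label{e:rec}\\
\tvp(J_0)\,J_0=\frac{f(c_1c_2)}{f(c_1)f(c_2)}.\label{e:square}
\end{gather}
\end{lem}

\begin{proof}
Let $i+j=k$. By \eqref{e:xi}, the coefficients of $x_i\ot x_jh^i$ in $J_{k-1}X$ and $X'J_{k-1}$ are, respectively,
\[
\eta\bigl[(c_1-\xi^i)c_2+\xi^i(c_2-\xi^j)\bigr]\quad\text{and}\quad\eta\bigl[\xi^j(c_1-\xi^i)+c_1(c_2-\xi^j)\bigr].
\]
Both equal $\eta(c_1c_2-\xi^k)$. This proves \eqref{e:rec}.

For \eqref{e:square}, extend scalars to the fraction field of $\Lambda\ot\Lambda$. Then $X$ is invertible, because $X^m=1-(c_1c_2)^m$. By \eqref{e:rec} and \eqref{e:swap},
\[
J_0X=X'J_0,\qquad\tvp(J_0)X'=X\tvp(J_0),
\]
so $\tvp(J_0)J_0$ commutes with $X$. The summand $Z_i=x_i\ot x_{-i}h^i$ of $J_0$ satisfies $Z_iX=\xi^iXZ_i$, and $\tvp(Z_i)$ is a scalar multiple of $Z_i$. Hence only the products of total index zero contribute:
\[
\tvp(J_0)J_0=\sum_i\tvp(Z_{-i})Z_i=\sum_i\xi^{i^2}\,p_i\ot p_{-i},\qquad\text{where }p_i=\tvp(x_{-i})\,x_i.
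\]
Applying $\tvp$ to \eqref{e:xi} gives $x\,\tvp(x_{-i})=(1-\xi^{1-i}c)\,\tvp(x_{1-i})$. Computing $x\,\tvp(x_{-i})\,x_{i-1}$ in two ways, we get $\eta(c-\xi^i)p_i=(1-\xi^{1-i}c)p_{i-1}$. Since $p_0=1$,
\[
p_i=(-\eta)^{-i}\,\xi^{-i(i+1)/2}\,\frac{1-c}{1-\xi^{-i}c}\qquad(i\in\Z).
\]
Therefore
\[
\tvp(J_0)J_0=\sum_i\frac{(1-c_1)(1-c_2)}{(1-\xi^{-i}c_1)(1-\xi^ic_2)}
=\frac1{m^2f(c_1)f(c_2)}\sum_i\sum_{k,l=0}^{m-1}\xi^{i(l-k)}c_1^kc_2^l.
\]
Summing over $i$ first gives \eqref{e:square}.
\end{proof}

\begin{prop}\label{p:exists}
The pair $(\tvp,\tJ)$ is a stable twist of $A$, and $\tvp$ is not inner.
\end{prop}

\begin{proof}
We now work in $A\ot A$, where $f(c_1c_2)=\Delta(f(c))$ is a unit. So $\tJ$ is invertible by \eqref{e:square}. The counit conditions are clear. Induction on $k$ in \eqref{e:rec} gives $\tJ\Delta(x_k)=J_k$ for $0\le k<m$. Hence the two sides of the cocycle identity are
\[
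\sum_kJ_k\ot x_{-k}h^k\qquad\text{and}\qquad\sum_ix_i\ot J_{-i}(h^i\ot h^i),
\]
and both equal $\sum_{i+j+l=0}x_i\ot x_jh^i\ot x_lh^{i+j}$. Condition \eqref{e:stable} holds for $a=g$, because $\tJ$ commutes with $h\ot h$ and $c\ot c$. For $a=x$ it is the identity $\tJ X=X'\tJ$, by \eqref{e:swap}.

On the Taft algebra $A/(c-1)$, the map $\tvp$ fixes $h$ and sends $x$ to $\eta x$. A unit implementing it would commute with $h$, so would be a polynomial $F(h)$, and would satisfy $F(\xi h)=\eta F(h)$. This is impossible, since $\eta^m\ne1$.
\end{proof}

\subsection{Classification of stable twists}

\begin{proof}[Proof of Theorem~\ref{t:twists}]
We first check that every Hopf automorphism $\psi$ of $A$ is some $I_{g^i}$. The element $\psi(x)$ lies outside $\kk\langle g\rangle$, and its coproduct is $\psi(x)\ot\psi(g)+1\ot\psi(x)$. Expanding $\psi(x)$ in the basis $x^ig^j$ and using the $q$-binomial formula, we find $\psi(g)=g$ and $\psi(x)\in\kk^\times x+\kk\langle g\rangle$. The relations $gx=\xi xg$ and $x^m=1-g^m\ne0$ then give $\psi(x)=\xi^ix$ for some $i$.

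It follows that two stable twists with equivalent cocycles are equivalent. Indeed, we may assume they are $(\vp,J)$ and $(\vp',J)$. Then $\vp^{-1}\vp'$ is a Hopf automorphism $I_{g^i}$. For $v=\vp(g^i)$ we have $\vp'=I_v\vp$, and $J_v=J$ by \eqref{e:stable}.

In particular, a stable twist with trivial cocycle is equivalent to $(\id,1\ot1)$, so its automorphism is inner. By Proposition~\ref{p:exists}, $\tJ$ is therefore nontrivial when $\gcd(m,d)=1$. Now (i) and (ii) follow from Proposition~\ref{p:unique}. The last assertion holds because $\tvp$ is not inner.
\end{proof}

\subsection{The associated Hopf extension}

\begin{proof}[Proof of Theorem~\ref{t:N}]
(i) We have $\tvp^2(g)=g$, $\tvp^2(x)=\eta^2x$ and $f(c^{-1})=c^{1-m}f(c)$. Together with \eqref{e:square} and the choice of $s$, these give
\begin{equation}\label{e:z}
\tvp^2=I_{z^{-1}},\qquad\tvp(z)=z,\qquad\Delta(z)=(z\ot z)\,\tvp(\tJ)\tJ.
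\end{equation}
The first two identities make $\N=\N(md,\xi)$ an associative algebra. The third, with \eqref{e:stable}, makes $\Delta$ an algebra map. It is coassociative and counital because $\tJ$ is a $2$-cocycle. Moreover
\[
\Delta(A)(1\ot\N)=A\ot\N,\qquad\Delta(uA)(1\ot\N)=(u\ot u)\tJ(A\ot\N)=uA\ot\N.
\]
So the map $a\ot b\mapsto\Delta(a)(1\ot b)$ is bijective on $\N\ot\N$, and $\N$ is a Hopf algebra.

The coalgebra $uA$ is dual to $B_{\tJ}$, hence cosemisimple by Proposition~\ref{p:unique}. So the coradical of $\N$ is $\kk\langle g\rangle\oplus uA$. Decomposing by the eigenvalues of $c$, the algebra $A$ is the product of a Taft algebra and $d-1$ copies of $M_m(\kk)$. Thus $\dim\rad A=m^2-m$, and Lemma~\ref{l:index2}(iii) gives the dimension of $\N/\rad\N$. Both coradicals have dimension strictly between $m^2d$ and $2m^2d$, so neither is a Hopf subalgebra.

(ii) Take $u$ and $(\vp,J)$ as in Lemma~\ref{l:index2}. By Theorem~\ref{t:twists} we may assume that $(\vp,J)$ is $(\id,1\ot1)$ or $(\tvp,\tJ)$. In the first case $u$ is grouplike, so $H=A\oplus uA$ is pointed. In the second case the identities \eqref{e:z} also hold with $u^2$ in place of $z$. Hence $u^2z^{-1}$ is a central grouplike element of $A$ fixed by $\tvp$. The central grouplike elements form the group $\langle c\rangle$, which has odd order and is inverted by $\tvp$. So $u^2=z$.
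\end{proof}

\section{Nonsemisimple Hopf algebras of dimension $24$}\label{s:24}

\subsection{Known results}
Let $H$ be a nonsemisimple Hopf algebra. We work with left $H$-comodules, and identify the group $G=G(H)$ with the set of one-dimensional ones; $\one$ is the trivial comodule. For a simple comodule $V$, let $P(V)$ be its projective cover and $p(V)=\dim P(V)$. Put $p=p(\one)$. We need the following standard facts; see \cite[Chapters 4--6]{EGNO} for the first four.

\begin{enumerate}[label={\rm(F\arabic*)},leftmargin=32pt]
\item We have $\dim H=\sum_V\dim V\cdot p(V)$, and $p>1$. Since $H^*$ is a Frobenius algebra, $P(V)$ is injective and its socle is simple of dimension $\dim V$. So $p(V)\ge2\dim V$ unless $V$ is projective.
\item Duals of projectives, and their tensor products with any comodule, are projective. Thus $P(V)$ is a summand of $V\ot P(\one)$. If $V\cong V^*$, then $V\ot P(\one)\cong\bigoplus_U[V\ot U:\one]\,P(U)$, by adjunction.
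\item $\Ext^1(\one,\one)=0$.
\item Let $\mathcal T$ be a set of simple comodules that contains $\one$ and all composition factors of tensor products of its members. The comodules with composition factors in $\mathcal T$ are the comodules over a Hopf subalgebra, which we call $H_{\mathcal T}$.
\item There is $b\in G$ such that $V^{****}\cong b\ot V\ot b^{-1}$ for all $V$, by Radford's formula for $S^4$ \cite{Ra76}.
\item If $\pi\colon H\to L$ is a surjective Hopf algebra map, then $H^{{\rm co}\,\pi}$ is a left coideal subalgebra of dimension $\dim H/\dim L$. It is stable under conjugation by $G$, and $H$ is free over it on each side \cite{Schn,Sk}.
\item Hopf algebras of dimension $1$, $2$, $3$ or $6$ are semisimple \cite{Zhu,Ng}.
\item There are five nonsemisimple Hopf algebras of dimension $12$ \cite{AN,Na}, \cite[Theorem II]{CN}. Two are $A_1(6,-1)$ and its dual, which have six and four simple comodules. The other three are pointed with six grouplike elements. Each of these is generated by its grouplike elements and a skew-primitive $x$ that commutes with them up to scalars and has $x^2=0$; so its radical $(x)$ is a Hopf ideal.
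\end{enumerate}

The case with the Chevalley property was settled earlier. It enters only in part (ii) of Theorem~\ref{t:24}, and is quoted for the same purpose in \cite{NW}.

\begin{thm}[{\cite[Theorem 3.16]{BGN}}]\label{t:BGN}
A nonsemisimple Hopf algebra of dimension $24$ that has the Chevalley property, is not pointed, and has nonpointed dual is isomorphic to $\mathcal H_{24}$ or to $R_{-1}\#A_{12}$.
\end{thm}

Presentations of these two Hopf algebras are recalled in \cite[\S6.1]{NW}.

\subsection{The largest pointed Hopf subalgebra}
In this subsection $H$ has dimension $24$ and does not have the Chevalley property. In particular it is neither semisimple nor pointed. Let $K=H_G$, in the notation of (F4), and let
\[
Q=\bigoplus_{a\in G}P(a).
\]
By (F1), $Q$ is also the injective hull of $\bigoplus_{a\in G}a$. Hence $Q^*\cong Q\cong a\ot Q$ for $a\in G$.

\begin{lem}\label{l:block}
All composition factors of $Q$ are one-dimensional. Consequently $H=K\oplus D$ for a subcoalgebra $D$, and $\dim K=|G|\,p\in\{4,8,12\}$.
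\end{lem}

\begin{proof}
Let $\mathcal S$ be the set of composition factors of $Q$ of dimension greater than one, and suppose $\mathcal S\ne\emptyset$.

\smallskip
\noindent\textit{Step 1: $\mathcal S$ has one element.}
For $V\in\mathcal S$, put $n(V)=[Q:V]=\dim\Hom(P(V),Q)$. This is also the number of one-dimensional composition factors of $P(V)$. Counting tops and socles, we get
\[
p(V)\ge2\dim V+n(V),\qquad\dim Q\ge2|G|+\sum_{V\in\mathcal S}n(V)\dim V.
\]
By (F1), the members of $G\cup\mathcal S$ therefore contribute at least
\begin{equation}\label{e:count}
2|G|+\sum_{V\in\mathcal S}2\dim V\,\bigl(\dim V+n(V)\bigr)
\end{equation}
to $\dim H=24$. Each term of the sum is at least $12$, and at least $24$ if $\dim V\ge3$. So $\mathcal S=\{V\}$ with $\dim V=2$. It follows that $V^*\cong V\cong a\ot V$ for $a\in G$, and that $n(V)=|G|\,[P(\one):V]$. Now \eqref{e:count} is at least $8+6|G|$, so $|G|\le2$. By adjunction,
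\begin{equation}\label{e:once}
\text{each $a\in G$ occurs exactly once in the top and in the socle of $V\ot V$.}
\end{equation}

\smallskip
\noindent\textit{Step 2: the simple comodules are $V$ and the elements of $G$.}
Suppose $V\ot V$ has a composition factor $U\notin G\cup\{V\}$. Its other factors are then one-dimensional. As $U$ is not a factor of $Q$, it has no extensions with them, so it is a direct summand. By \eqref{e:once} and (F3), $\dim U=4-|G|$. The contribution of $U$ to $\dim H$ is at most $16-6|G|<2(\dim U)^2$, so $U$ is projective. Hence $V\ot U$ is projective. It maps onto $V$, so it has $P(V)$ as a summand.

If $|G|=2$, this gives $4\ge p(V)\ge6$, which is absurd. If $|G|=1$, then $\dim(V\ot U)=6$ and $p(V)\ge5$. Since no one-dimensional comodule is projective, $p(V)=6$. Then $\dim H\ge4+12+9$, which is also absurd.

So (F4) applies to $G\cup\{V\}$. The comodules $Q$ and $V\ot Q$, and hence $P(V)$, are comodules over the resulting Hopf subalgebra. Its dimension is therefore at least $8+6|G|>12$, so it is $H$. This proves the claim. As $H$ lacks the Chevalley property, $V\ot V$ is not semisimple.

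\smallskip
\noindent\textit{Step 3: the case $|G|=1$.}
By (F3) and \eqref{e:once}, the composition factors of $V\ot V$ are $\one,V,\one$, and $\one$ is not a direct summand. Let $\beta\colon V\ot V\to\one$ be a nonzero morphism, viewed as a nondegenerate bilinear form. Define its \emph{asymmetry} $\sigma\in GL(V)$ by $\beta(w,v)=\beta(v,\sigma w)$. Then $\sigma$ preserves $\beta$, has determinant $1$, and is unchanged when $\beta$ is rescaled. The copairing $\gamma\in V\ot V$ inverse to $\beta$ spans the trivial subcomodule, and $\beta(\gamma)=\tr\sigma$. Since $\one$ is not a summand, $\tr\sigma=0$. Hence $\sigma^2=-1$.

The form $(v\ot w,v'\ot w')\mapsto\beta(w,v')\beta(v,w')$ on $V\ot V$ is a nondegenerate morphism of comodules, with asymmetry $\sigma\ot\sigma$. The left and right orthogonals of $\gamma$ are kernels of nonzero morphisms $V\ot V\to\one$, so both equal $\ker\beta$. We obtain a nondegenerate invariant form on $\ker\beta/\kk\gamma\cong V$. Its asymmetry is induced by $\sigma\ot\sigma$, and so has square $1$. But this form is a multiple of $\beta$, a contradiction.

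\smallskip
\noindent\textit{Step 4: the case $G=\{\one,a\}$.}
If $V$ were a composition factor of $V\ot V$, then $\one$ and $a$ would have multiplicity one. They would split off by \eqref{e:once}, making $V\ot V$ semisimple. So all factors are one-dimensional, and $[V\ot V:\one]=2$ because $a\ot V\cong V$. By (F2), $V\ot P(\one)\cong2P(V)$. Hence $p(V)=p=6$ by (F1). This forces $n(V)=2$ and $[P(\one):V]=1$.

The two-dimensional comodule $\rad P(V)/\soc P(V)$ has one-dimensional factors and is stable under $a\ot-$, so it is $\one\oplus a$. Hence there is a nonsplit extension $N$ with top $V$ and socle $\soc P(\one)$, and it embeds in $P(\one)$. The quotient $P(\one)/N$ has dimension $3$, and it is the largest quotient of $P(\one)$ without the factor $V$. It is therefore the projective cover of $\one$ over $K$. So $K$ is nonsemisimple of dimension $6$, contrary to (F7).

\smallskip
Thus $\mathcal S=\emptyset$. There are then no extensions, in either direction, between the elements of $G$ and the other simple comodules. This gives $H=K\oplus D$ and $\dim K=\dim Q=|G|\,p$. Finally, $K$ is a proper nonsemisimple Hopf subalgebra, so $\dim K\in\{4,8,12\}$ by (F7).
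\end{proof}

\begin{lem}\label{l:sub}
If $\dim K\ne12$, then $H$ has a Hopf subalgebra of dimension $8$.
\end{lem}

\begin{proof}
We may assume $\dim K=4$. By (F3), $G=\{\one,a\}$ and $p=2$, and $\one$ is the socle of $P(a)$. By (F1) and (F2), $p(V)$ is $\dim V$ or $2\dim V$ for each simple $V$. The simple comodules of dimension greater than one contribute $20$ to $\dim H$. Each contributes $4$ or $8$ in dimension two, $9$ or $18$ in dimension three, and $16$ in dimension four. The values $9$ and $18$ cannot occur in such a sum. Hence the number of projective simple comodules of dimension two is odd.

By (F5), duality acts on them as a permutation of order dividing $8$. So one of them, say $V$, is self-dual. The projective comodule $V\ot V$ has $\one$ in both its top and its socle. Therefore $V\ot V\cong P(\one)\oplus P(a)$, and $a\ot V\cong V\cong V\ot a$ by adjunction. Thus $H_{G\cup\{V\}}$ is defined, and its dimension is $4+4$.
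\end{proof}

\begin{lem}\label{l:quot}
If $\dim K\ne12$, then $H$ has no quotient Hopf algebra of dimension $8$.
\end{lem}

\begin{proof}
Suppose $\pi$ is such a quotient map, and let $R=H^{{\rm co}\,\pi}$. By (F6), $\dim R=3$, while $\dim(R\cap K)=\dim K/\dim\pi(K)$ is a power of $2$. As $R$ is a left coideal, it is the direct sum of $R\cap K$ and $W=R\cap D$. So $W\ne0$. Since $W$ has no one-dimensional composition factor, it is simple of dimension two, and $R=\kk1\oplus W$. By (F6) and Lemma~\ref{l:index2}, $bWb^{-1}=W$ for $b\in G$. Hence $b\ot W\cong W\ot b$.

Multiplication in $R$ gives morphisms $\beta\colon W\ot W\to\one$ and $\nu\colon W\ot W\to W$. We claim that both are nonzero. If $\beta=0$, then $W$ is a proper ideal of $R$, so $HW\ne H$ by freeness. But $1=S(w_1)w_2\in HW$ for any $w\in W$ with $\ve(w)=1$, and such $w$ exist because $W$ is a nonzero left coideal. So $\beta\ne0$. If $\nu=0$, then associativity gives $\beta(w,w')w''=\beta(w',w'')w$ for all $w,w',w''\in W$. Since $\dim W=2$, this would force $\beta=0$.

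Thus $W\cong W^*$, and $W\ot W$ has composition factors $\one,a,W$ for some $a\in G$. The factor $W$ splits off by Lemma~\ref{l:block}. The comodule $\one$ occurs exactly once in the top and in the socle, so $a\ne\one$ by (F3), and $\one$ splits off too. We obtain
\[
W\ot W\cong\one\oplus a\oplus W.
\]
In particular $b\ot W\cong W$ exactly when $b\in\{\one,a\}$.

Let $\mathcal T$ consist of $G$ and the $|G|/2$ comodules $b\ot W$. Tensor products of members of $\mathcal T$ are direct sums of members of $\mathcal T$. So $H'=H_{\mathcal T}$ is a Hopf subalgebra with the Chevalley property. The comodules $Q$ and $W\ot Q$ are $H'$-comodules. For $U\in\mathcal T$, the multiplicity $[W\ot U:\one]$ is $1$ if $U\cong W$ and $0$ otherwise. Hence $P(W)\cong W\ot P(\one)$ by (F2), and
\[
\dim H'=|G|\,p+\frac{|G|}2\cdot2\cdot2p=3\dim K.
\]
If $\dim K=8$, then $H=H'$ has the Chevalley property, contrary to assumption. If $\dim K=4$, then $|G|=2$, and $H'$ is nonsemisimple of dimension $12$ with exactly three simple comodules. This contradicts (F8).
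\end{proof}

\subsection{The classification}

\begin{thm}\label{t:24}
Every nonsemisimple Hopf algebra $H$ of dimension $24$ falls under one of the following cases.
\begin{enumerate}
\item One of $H$ and $H^*$ is pointed.
\item Neither is pointed, but one of them has the Chevalley property. That one is isomorphic to $\mathcal H_{24}$ or to $R_{-1}\#A_{12}$.
\item Neither has the Chevalley property, and $H\cong\N(6,-1)$ or $H\cong\N(6,-1)^*$.
\end{enumerate}
The two Hopf algebras in {\rm(iii)} do fall under that case, and they are not isomorphic.
\end{thm}

\begin{proof}
If $H$ or $H^*$ has the Chevalley property, then (i) or (ii) holds by Theorem~\ref{t:BGN}. Assume that neither has it, and let $K\subset H$ and $K'\subset H^*$ be the Hopf subalgebras of Lemma~\ref{l:block}. If $\dim K'\ne12$, then $H$ has a quotient of dimension $8$ by Lemma~\ref{l:sub}, and so $\dim K=12$ by Lemma~\ref{l:quot}. After passing to the dual if necessary, we therefore have $H=K\oplus D$ with $K$ pointed and nonsemisimple of dimension $12$.

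If $\rad K$ were a Hopf ideal, then $\rad H$ would be one too, by Lemma~\ref{l:index2}(iii), and $H^*$ would have the Chevalley property. So $K\cong A_1(6,-1)$ by (F8). As $H$ is not pointed, Theorem~\ref{t:N}(ii) gives $H\cong\N(6,-1)$.

Conversely, by Theorem~\ref{t:N}(i), both $\N(6,-1)$ and its dual lack the Chevalley property. Their coradicals have dimensions $18$ and $20$, so they are not isomorphic.
\end{proof}

\end{document}
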